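# The irreducible characters of the alternating Hecke algebras of all finite Coxeter groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mathas and Neves computed the irreducible characters of the alternating Hecke algebra of type A. We treat every finite Coxeter group, with independent parameters. A uniform formula gives the characters on all elements in terms of the ordinary Hecke characters, the Kazhdan–Lusztig basis and the square root of a Schur element. It also determines the exact character fields. We construct class polynomials in all types and prove an explicit Murnaghan–Nakayama rule in types A, B and D.

## 1. Introduction

### 1.1 The problem

Let $(W,S)$ be a finite Coxeter system with $S\ne\emptyset$, sign character $\varepsilon$, and alternating subgroup $W^+=\ker\varepsilon$. Let $F=\mathbb Q(\cos(2\pi/m_{st}):s,t\in S)$. Take indeterminates $q_s$, one for each conjugacy class of generators, and put
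$$z_s=q_s-q_s^{-1},\qquad \mathcal A=F[q_s^{\pm1}],\qquad K=F(q_s).$$
The Hecke algebra $H$ has $\mathcal A$-basis $\{T_w\}$, with $T_s^2=z_sT_s+1$. The algebra $H_K$ is split semisimple. Its symmetrising trace $\mathbf t(T_w)=\delta_{w,1}$ equals $\sum_\chi\chi/c_\chi$, where the $c_\chi$ are the Schur elements [GP]. A superscript $(1)$ denotes the corresponding object at $q_s=1$. For example, $c_\chi^{(1)}=|W|/\chi(1)$.

The **alternating Hecke algebra** $H^+$ is the fixed subalgebra of the involution $T_s^\#=z_s-T_s=-T_s^{-1}$. Put $A_w=\frac12(T_w+\varepsilon(w)T_w^\#)$. The $A_w$ with $w\in W^+$ form a basis of $H^+$.

The involution permutes the matrix factors of $H_{\bar K}$. If $\chi\neq\chi\circ\#$, these two characters restrict to the same irreducible character of $H^+$. Otherwise call $\chi$ **self-associate**. A representation $\rho$ affording it then has an operator $\tau$, unique up to sign, with
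$$\tau\rho(h)=\rho(h^\#)\tau,\qquad \tau^2=1 .$$
The invertible element $T_s-z_s/2$ exchanges the two eigenspaces of $\tau$. These afford the remaining irreducible characters of $H^+$:
$$\chi^\pm=\tfrac12(\chi\pm\Delta_\chi),\qquad \Delta_\chi(h)=\operatorname{tr}(\rho(h)\tau).$$
The same description holds for $W^+\subset W$. In particular, $H^+$ has as many irreducible characters as $W^+$ has conjugacy classes.

The ordinary characters $\chi$ are known [GP], so the problem is to compute the **difference characters** $\Delta_\chi$. Every formula for $\Delta_\chi$ below refers to a suitable choice of the sign of $\tau$. From the definition, $\Delta_\chi(h^\#)=\Delta_\chi(h)$ and $\Delta_\chi(ab)=\Delta_\chi(b^\#a)$. Hence
$$\Delta_\chi(T_shT_s)=-\Delta_\chi(h),\qquad \Delta_\chi(T_sh)+\Delta_\chi(hT_s)=z_s\Delta_\chi(h).\tag{1}$$

### 1.2 Previous results

Mitsuhashi [M1, M2] introduced these algebras in the classical types and studied their irreducible modules. For general $W$, see Ratliff [R] for Clifford theory and Ogievetsky and Poulain d'Andecy [OP] for presentations. Boys [B] constructed the semisimple representations of the cyclotomic analogues.

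The best result I know on character values is that of Mathas and Neves [MN], for $W=\mathfrak S_n$. Write $i=\sqrt{-1}$ and $[h]=(q^h-q^{-h})/(q-q^{-1})$. Let $\lambda=\lambda'$ have diagonal hook lengths $h_1,\dots,h_d$, and let $w_\kappa$ be the standard permutation attached to a composition $\kappa=(k_j)$ of $n$. In our normalisation, they proved
$$\Delta_\lambda(T_{w_\kappa})=(-1)^{|\{j<l\,:\,k_j<k_l\}|}\;i^{(n-d)/2}\prod_j\sqrt{[h_j]}\tag{2}$$
if $\kappa$ rearranges $(h_j)$, and that the value is $0$ otherwise. They deduced a recursion for the other values, a weak Geck–Pfeiffer theorem, and a sufficient splitting field.

### 1.3 New results

Let $\{C_w\}$ be the Kazhdan–Lusztig basis specified in §2, and let $\mathcal F_\chi$ be the two-sided cell of $\chi$. Let $\Lambda:\bar FW\to H_{\bar K}$ be the $\bar F$-linear map with $\Lambda(C_w^{(1)})=C_w$.

**Theorem 1.** *Let $W$ be any finite Coxeter group and let $\chi$ be self-associate. Put*
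$$\nu=\sqrt{c_\chi/c_\chi^{(1)}},\qquad Z_\chi=\frac{\chi(1)}{|W|}\sum_{x\in W^+}\Delta^{(1)}_\chi(x^{-1})\,\Lambda(x).$$

*(a) We have $\tau=\nu^{-1}\rho(Z_\chi)$. Thus, for every $h\in H^+$,*
$$\chi^\pm(h)=\tfrac12\big(\chi(h)\pm\nu^{-1}\chi(hZ_\chi)\big).$$

*(b) For every $w\in\mathcal F_\chi$ we have $\Delta_\chi(C_w)=\nu\,\Delta_\chi^{(1)}(C_w^{(1)})$.*

*(c) Suppose that the two characters of $W^+$ attached to $\chi$ have field of values $F(\sqrt{d_\chi})$ over $F$, with $d_\chi\in F^\times$. Then the field of values of $\chi^\pm$ over $K$ is $K(\nu\sqrt{d_\chi})$, and $\chi^\pm$ is realised over this field. The compositum of these fields is the unique minimal splitting field of $H_K^+$.*

For example, for $\mathfrak S_7$ the minimal splitting field is $\mathbb Q(q)(\sqrt{-[7]})$. The field given in [MN] has degree $32$ over $\mathbb Q(q)$.

**Theorem 2.** *Let $W$ be any finite Coxeter group and let $R=\mathbb Z[\frac12][z_s]$. In each conjugacy class $\mathcal O$ of $W^+$ choose an element $w_{\mathcal O}$ of minimal length. For each $w\in W^+$ there are unique $g_{w,\mathcal O}\in R$ such that*
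$$\phi(A_w)=\sum_{\mathcal O}g_{w,\mathcal O}\,\phi(A_{w_{\mathcal O}})$$
*for all characters $\phi$ of $H^+_{\bar K}$. Moreover, $g_{w,\mathcal O}=0$ if $\ell(w_{\mathcal O})>\ell(w)$.*

**Theorem 3**, stated in §4, is a ribbon rule for $\Delta_\chi$. It completes the character tables in type B with two parameters and in type D, and it contains (2) as a special case. In the exceptional types Theorem 1 gives a formula, but I do not tabulate its values.

Section 5 answers two questions arising in [MN]. It gives a basis for which the strong Geck–Pfeiffer property holds in type A, and it disproves a dominance condition suggested there.

## 2. Proof of Theorem 1

Fix a monomial order, with all $q_s>1$, for which Lusztig's properties P1–P15 [L] hold. Such an order exists for every finite $W$; see [G3] and the work cited there.

Let $C'_w$ be the Kazhdan–Lusztig element whose coefficients in the $T$-basis involve only monomials $\le1$. Put $C_w=(C'_w)^\#$. Its coefficients involve only monomials $\ge1$ [G3, §2]. Write $\psi<\chi$ if $\mathcal F_\psi$ is strictly below $\mathcal F_\chi$ in the two-sided cell order.

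We use Geck's cellular basis $\{C^\psi_{jk}\}$ of $H$ [G1, G2], and the following known facts.

* **(C1)** For each two-sided cell $\mathcal F$, the $C^\psi_{jk}$ with $\mathcal F_\psi=\mathcal F$ form an $F$-basis of $\sum_{w\in\mathcal F}FC_w$.
* **(C2)** Modulo the span of the $C^\varphi_{**}$ with $\varphi<\psi$, we have $hC^\psi_{jk}\equiv\sum_l\rho_\psi(h)_{lj}C^\psi_{lk}$. Here $\rho_\psi$ is a matrix representation over $\mathcal A$ affording $\psi$.
* **(C3)** The map $\psi\mapsto\psi\circ\#$ reverses the order [G4, Remark 2.3].

Write $\rho=\rho_\chi$, $c=c_\chi$, $d=\chi(1)$ and $\mathcal M=M_d(\mathcal A)$. Let $E_{jk}$ denote the matrix units.

**Step 1: two lattices.** This step is a standard computation for symmetric cellular algebras. For a set $X$ of irreducible characters, let
$$I(X)=\{h\in H:\rho_\psi(h)=0\text{ for all }\psi\notin X\}.$$
If $X$ is a lower set, the $C^\psi_{jk}$ with $\psi\in X$ form a basis of $I(X)$. Indeed, over $K$ they span a two-sided ideal whose composition factors are exactly the members of $X$. The same holds at $q_s=1$.

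By (C2), the map $M\mapsto\rho(\sum M_{jk}C^\chi_{jk})$ is an endomorphism of the left module $M_d(K)$. Hence
$$\rho(C^\chi_{jk})=E_{jk}G$$
for some $G\in\mathcal M$. This endomorphism is surjective, both over $K$ and at $q_s=1$. So $G$ and $G^{(1)}$ are nonsingular.

Let $\{D^\psi_{jk}\}$ be the dual basis with respect to $\mathbf t$. If $Y$ is an upper set, then $I(Y)$ is the orthogonal complement of $I(Y^{\mathrm c})$. It therefore has as a basis the $D^\psi_{jk}$ with $\psi\in Y$.

Take $X=\{\psi\le\chi\}$ and $Y=\{\psi\ge\chi\}$. Since $X\cap Y=\{\chi\}$,
$$\mathbf t(C^\chi_{jk}D^\chi_{lm})=c^{-1}\operatorname{tr}\big(E_{jk}G\rho(D^\chi_{lm})\big).$$
Thus $\rho(D^\chi_{lm})=cG^{-1}E_{ml}$, and
$$\rho(I(X))=\mathcal MG,\qquad \rho(I(Y))=cG^{-1}\mathcal M.\tag{3}$$

**Step 2: the square of an intertwiner.** Choose $\sigma\in GL_d(K)$ with $\sigma\rho(h)\sigma^{-1}=\rho(h^\#)$. Then $\sigma^2$ is a scalar $\delta$. Since $\mathcal A$ is factorial, we may scale $\sigma$ so that the entries of $P=G\sigma$ lie in $\mathcal A$ and have greatest common divisor $1$.

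By (C3), $I(X)^\#=I(Y)$. So (3) gives $\sigma\mathcal MG\sigma^{-1}=cG^{-1}\mathcal M$, that is,
$$P\mathcal MP=c\delta\,\mathcal M .$$
If $\mathfrak a$ is the ideal generated by the entries of $P$, it follows that $\mathfrak a^2=c\delta\mathcal A$. No prime element divides all entries of $P$, so $c\delta$ is a unit of $\mathcal A$. Thus $c\delta$ is a monomial times some $a\in F^\times$.

**Step 3: the matrix $P$ is constant.** Put $f(h)=\operatorname{tr}(\rho(h)\sigma)$. By Schur's lemma, $f$ spans the space of linear forms that factor through $\rho$ and satisfy $f(h_1h_2)=f(h_2^\#h_1)$. The anti-involution $T_w\mapsto T_{w^{-1}}$ fixes $\chi$ [GP, §8.2] and commutes with $\#$, so it preserves this space. Hence $f(T_{w^{-1}})=\pm f(T_w)$, with a sign independent of $w$. The Schur relations now give
$$\sum_wf(T_w)^2=\pm c\operatorname{tr}(\sigma^2)=\pm d\,c\delta .\tag{4}$$

We argue as in the theory of leading coefficients of Lusztig and Geck. Every nonzero element of $K$ has a highest and a lowest term for the monomial order. Since $F$ is real, these terms cannot cancel in a sum of squares. So the monomial in $c\delta$ is a square. After scaling $\sigma$ by a monomial, we have $c\delta=a$.

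Now (4) shows that every nonzero $f(T_w)$ has highest monomial $\le1$ and lowest monomial $\ge1$. The first bound passes to $f(C'_w)$ and the second to $f(C_w)$. These two values are equal, because $f\circ\#=f$. By (C1), both bounds hold for $f(C^\chi_{jk})=P_{kj}$. Since $P_{kj}$ is a Laurent polynomial, it is constant. We have proved
$$\sigma=G^{-1}P,\qquad P\in GL_d(F),\qquad \sigma^2=a/c .$$

**Step 4: conclusion.** As $G^{(1)}$ is nonsingular, $\sigma$ can be specialised at $q_s=1$. With $\eta=\sqrt{c^{(1)}/a}$, we may take $\tau^{(1)}=\eta\sigma^{(1)}$ and $\tau=\nu\eta\sigma$. Then
$$\Delta^{(1)}_\chi=\eta f^{(1)},\qquad\Delta_\chi=\nu\eta f .$$

For $w\in\mathcal F_\chi$, property (C1) shows that $f(C_w)$ is an $F$-combination of entries of $P$. It is therefore constant, which proves (b).

The forms $f$ and $f^{(1)}$ are nonzero and $\#$-invariant, so they are nonzero on $H^+$ and $FW^+$ respectively. The two fields of values are therefore $K(\nu\eta)$ and $F(\eta)$. The eigenspaces of $\tau$ are defined over $K(\nu\eta)$. Since every splitting field contains the character values, (c) follows.

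For (a), Fourier inversion shows that $Z_\chi^{(1)}$ acts as $\tau^{(1)}$ in $\rho^{(1)}$ and as zero in the other irreducible representations. So it is a combination of the specialised $C^\psi_{jk}$ with $\psi\le\chi$. By (C1), $Z_\chi$ is the same combination of the $C^\psi_{jk}$. Hence $\rho(Z_\chi)=MG$ for a constant matrix $M$.

Since $\tau$ and $\tau^{(1)}$ are involutions,
$$\tau=\nu^{-1}\eta^{-1}P^{-1}G,\qquad MG^{(1)}=\tau^{(1)}=\eta^{-1}P^{-1}G^{(1)} .$$
Thus $M=\eta^{-1}P^{-1}$ and $\tau=\nu^{-1}\rho(Z_\chi)$. ∎

For example, for the two-dimensional character of $\mathfrak S_3$, part (a) gives $\tau=\rho(T_1T_2-T_2T_1)/\sqrt{-[3]}$.

## 3. Proof of Theorem 2

Call $w$ *minimal* if it has minimal length in its $W$-class. We use three known results.

1. Every element can be transformed into a minimal one by conjugations by generators that never increase the length [GP, Theorem 3.2.9].
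2. A minimal element with support $J$ is elliptic in $W_J$, meaning that it fixes no nonzero vector in the span of the roots of $W_J$ [GP, §§3.1–3.2].
3. Let $w$ be minimal and elliptic in $W_J$, and let $u\in W_J$ satisfy $\ell(uwu^{-1})=\ell(w)$. Then $u=s_k\cdots s_1$ for some $s_j\in J$ such that every $s_j\cdots s_1ws_1\cdots s_j$ has length $\ell(w)$ [HN, Theorem 4.2].

Put $H_R=\bigoplus_wRT_w$. Let $M_1$ be its quotient by the common kernel of the forms $\chi+\chi\circ\#$. Let $M_2$ be its quotient by the common kernel of the $\Delta_\chi$. In both modules, $h$ and $h^\#$ have the same image. Filter both by length, and write $[w]$ for the class of $T_w$ modulo shorter elements.

**The module $M_1$.** By [GP, §8.2], $[w]=0$ unless $w$ is minimal, and for minimal $w$ it depends only on the $W$-class. For odd $w$ we have $T_w^\#=-T_w+(\text{shorter terms})$, so $[w]=0$.

**The module $M_2$.** If $\ell(sws)<\ell(w)$, then $[w]=0$ by (1). Suppose that $\ell(sws)=\ell(w)$. If $s$ is a left or right descent of $w$, then (1) gives
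$$[sws]=-[w].\tag{5}$$
If it is neither, then $w\alpha_s>0$ and $sw\alpha_s<0$. So $w$ fixes the simple root $\alpha_s$, and $sws=w$. Fact 1 now shows that $[w]=0$ unless $w$ is minimal.

We claim that
$$[xwx^{-1}]=\varepsilon(x)[w]\quad\text{whenever $w$ and $xwx^{-1}$ are both minimal.}\tag{6}$$

Let $J$ and $J'$ be the two supports. By fact 2, $W_J$ is the pointwise stabiliser of the fixed space of $w$, and similarly for $J'$. Hence $xW_Jx^{-1}=W_{J'}$. Write $x=x_0u$, where $u\in W_J$ and $x_0$ is shortest in $xW_J$. Then $x_0$ maps the positive roots of $W_J$ onto those of $W_{J'}$, so $x_0Jx_0^{-1}=J'$. In particular, $v=uwu^{-1}$ has length $\ell(w)$.

Apply fact 3. The intermediate elements are elliptic in $W_J$, so none fixes an $\alpha_s$ with $s\in J$. Thus (5) applies at every step, and $[v]=\varepsilon(u)[w]$.

Let $\iota:H_J\to H_{J'}$ be the isomorphism of parabolic subalgebras induced by $x_0$. It commutes with $\#$, and $T_{x_0}h=\iota(h)T_{x_0}$ for $h\in H_J$. Applying $\#$ gives the same relation for $T_{x_0}^\#$, and hence for $A_{x_0}$. The element $A_{x_0}$ specialises to $x_0$, so it is invertible in $H_K$. Since $A_{x_0}^\#=\varepsilon(x_0)A_{x_0}$,
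$$\Delta_\chi(\iota(h))=\Delta_\chi(A_{x_0}hA_{x_0}^{-1})=\varepsilon(x_0)\Delta_\chi(h).$$
Taking $h=T_v$ proves (6).

**Combining the modules.** Let $w$ be minimal. If its centraliser contains an odd element, then $[w]=0$ in $M_2$ by (6).

Otherwise $w$ is even, $w\ne1$, and its class splits into two $W^+$-classes. Both contain minimal elements, as conjugating $w$ by a descent shows. By (6), their chosen representatives give the two vectors $([w],\pm[w])$ in the associated graded module of $M_1\oplus M_2$. The representative of a non-split even class gives $([w],0)$.

Since $\frac12\in R$, these vectors span the associated graded module. By induction on $k$, the images of the $A_{w_{\mathcal O}}$ with $\ell(w_{\mathcal O})\le k$ span the $k$th filtered piece of $M_1\oplus M_2$.

An element of $H^+\cap H_R$ that vanishes in $M_1\oplus M_2$ is killed by every character of $H^+$. This proves existence and the length bound. The square matrix $(\phi(A_{w_{\mathcal O}}))$, with $\phi$ irreducible, is then nonsingular by linear independence of characters. This proves uniqueness. ∎

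## 4. A Murnaghan–Nakayama rule in types A, B and D

### 4.1 Statement

Let $T_1,\dots,T_{n-1}$ have parameter $q$, and put $z=q-q^{-1}$. In type $B_n$, let $T_0$ have parameter $Q$. We treat three cases together.

| Case | Algebra | $L_1$ | Set $U$ of eigenvalues of $L_1$ |
|---|---|---|---|
| A | $H(\mathfrak S_n)$ | $1$ | $\{1\}$ |
| B | $H(B_n)$, with $Q$ an indeterminate or $1$ | $iT_0$ | $\{iQ,(iQ)^{-1}\}$ |
| D | $H(B_n)$, with $Q=1$ | $T_0$ | $\{1,-1\}$ |

Put $L_{j+1}=T_jL_jT_j$. In each case, let $\#$ act by $T_j\mapsto z-T_j$ for $j\ge1$ and by $L_1\mapsto L_1^{-1}$. In cases A and B this is the involution of §1. In case D it restricts to that involution on $H(D_n)=\langle T_0T_1T_0,T_1,\dots,T_{n-1}\rangle$.

Irreducible modules are indexed by multipartitions $\boldsymbol\lambda=(\lambda^u)_{u\in U}$ of $n$. The box $x=(u,j,k)$, in component $u$, row $j$ and column $k$, has content $k-j$ and residue $y_x=uq^{2(k-j)}$. Its conjugate is $x'=(u^{-1},k,j)$, so $y_{x'}=y_x^{-1}$. The module is self-associate exactly when $\boldsymbol\lambda'=\boldsymbol\lambda$.

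Call $x$ **fixed** if $x'=x$. The **upper** boxes are those of component $iQ$ in case B, and those of content $\ge0$ in cases A and D. Each orbit $\{x,x'\}$ contains exactly one upper box. Write $\theta^\circ$ for the set of upper boxes of a skew shape $\theta$.

For odd $h$, choose square roots $r_h$ and define $\omega$ as follows.

* In cases A and D: $r_h^2=[h]$ for $h>0$, with $r_1=1$, and $\omega=uz$ in component $u$.
* In case B: $r_h^2=Qq^h+Q^{-1}q^{-h}$, and $\omega=i$.

A **ribbon** $\xi$ is an edge-connected set of upper boxes in one component, with exactly one box of each content $a,a+1,\dots,b$. Its height $\operatorname{ht}\xi$ is its number of rows minus one. It is **rooted** if it contains a fixed box. Put
$$\operatorname{wt}\xi=(-1)^{\operatorname{ht}\xi}\cdot\begin{cases}i^b\,r_{2b+1}&\text{if $\xi$ is rooted},\\ i^{b-a+1}\,\omega\,r_{2a-1}r_{2b+1}&\text{otherwise.}\end{cases}$$
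For a self-conjugate skew shape $\theta$ and $e\in\{0,1\}$, put
$$\Omega_e(\theta)=\begin{cases}u^e\operatorname{wt}\xi&\text{if $\theta^\circ$ is a rooted ribbon $\xi$ in component $u$},\\ e\operatorname{wt}\xi&\text{if $\theta^\circ$ is an unrooted ribbon $\xi$},\\ e\,z\operatorname{wt}\xi_1\operatorname{wt}\xi_{-1}&\text{if $\theta^\circ$ consists of rooted ribbons $\xi_{\pm1}$ in components $\pm1$},\\0&\text{otherwise.}\end{cases}$$

Let $\kappa=((k_1,e_1),\dots,(k_l,e_l))$, where $(k_j)$ is a composition of $n$ and $e_j\in\{0,1\}$. With $n_j=k_1+\dots+k_j$, define
$$T_\kappa=\prod_{j=1}^l\big(T_{n_j-1}\cdots T_{n_{j-1}+1}\,L_{n_{j-1}+1}^{e_j}\big).$$
The $l$ factors, called blocks, commute with one another.

**Theorem 3.** *If $\boldsymbol\lambda=\boldsymbol\lambda'$, then*
$$\Delta_{\boldsymbol\lambda}(T_\kappa)=\sum(-1)^{\operatorname{inv}}\prod_{j=1}^l\Omega_{e_j}(\boldsymbol\lambda_j/\boldsymbol\lambda_{j-1}).$$
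*The sum runs over chains $\emptyset=\boldsymbol\lambda_0\subset\dots\subset\boldsymbol\lambda_l=\boldsymbol\lambda$ of self-conjugate multipartitions with $|\boldsymbol\lambda_j|=n_j$. Here $\operatorname{inv}$ counts pairs consisting of a fixed box in component $-1$ and a fixed box in component $1$ added at a later step. It is zero in cases A and B.*

### 4.2 Proof

As in [MN], we use Headley's transposable tableaux [He] and an identity of Greene [Gr]. Halverson and Ram [HR] used that identity for the ordinary characters. The main new step is Step 3, which passes to the variables $y+y^{-1}$ before Greene's identity is applied.

Put $p_x=y_x+y_x^{-1}$ and $m_x=y_x-y_x^{-1}$. On the upper boxes of one component, $p_x=p(c)$ depends only on the content $c$. Direct calculation gives
$$p(c+1)-p(c)=z\omega\,r_{2c+1}^2,\qquad m_x^2-z^2=\omega^2r_{2c-1}^2r_{2c+1}^2,\tag{7}$$
the second identity being for non-fixed $x$.

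**Step 1: the operator $\tau$.** Order boxes coordinatewise within each component. Boxes of different components are incomparable. Hoefsmit's seminormal form (see [HR]) has a basis $v_{\mathfrak t}$ indexed by standard tableaux. If $j$ and $j+1$ occupy the boxes $x_1$ and $x_2$ of $\mathfrak t$, then
$$L_jv_{\mathfrak t}=y_{x_1}v_{\mathfrak t},\qquad T_jv_{\mathfrak t}=\beta(x_1,x_2)v_{\mathfrak t}+\alpha(x_1,x_2)v_{s_j\mathfrak t},\qquad\beta(x_1,x_2)=\frac{zy_{x_2}}{y_{x_2}-y_{x_1}}.$$
The term in $v_{s_j\mathfrak t}$ is omitted when the two boxes are comparable.

The usual choice of $\alpha$ is $\alpha_0=\beta+q^{-1}$, which is nonzero on incomparable pairs. We may use any function on incomparable pairs satisfying
$$\alpha(x_1,x_2)\alpha(x_2,x_1)=1+\beta(x_1,x_2)\beta(x_2,x_1).\tag{8}$$
To see this, fix a total order on the boxes. Multiply $v_{\mathfrak t}$ by the product of $(\alpha_0/\alpha)(x_1,x_2)$ over the incomparable pairs for which $x_1$ precedes $x_2$ in that order but follows it in $\mathfrak t$.

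Choose $\alpha$ so that
$$\alpha(x_1',x_2')=-\alpha(x_1,x_2)\quad\text{unless both boxes are fixed.}$$
This is possible because the right side of (8) is invariant under swapping and under conjugating the pair. Apart from pairs of fixed boxes, the only non-free orbits of these two operations are $\{(x,x'),(x',x)\}$. For such an orbit, with $x$ upper of content $c$, take
$$\alpha(x,x')=-\alpha(x',x)=i\omega\,r_{2c-1}r_{2c+1}/m_x.\tag{9}$$
This satisfies (8) by (7).

Let $\operatorname{inv}\mathfrak t$ count pairs consisting of a fixed box in component $-1$ and a fixed box in component $1$ with a larger entry. Define
$$\tau v_{\mathfrak t}=(-1)^{\operatorname{inv}\mathfrak t}v_{\mathfrak t'}.$$
Then $\tau^2=1$ and $\tau L_1=L_1^{-1}\tau$. We have $\beta(x_1',x_2')=z-\beta(x_1,x_2)$, and passing to $s_j\mathfrak t$ changes the parity of $\operatorname{inv}$ exactly when both boxes are fixed. Hence $\tau T_j=(z-T_j)\tau$, as required.

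**Step 2: the contributing tableaux.** The value $\Delta_{\boldsymbol\lambda}(T_\kappa)$ is the sum over $\mathfrak t$ of $(-1)^{\operatorname{inv}\mathfrak t}$ times the coefficient of $v_{\mathfrak t'}$ in $T_\kappa v_{\mathfrak t}$.

Apply the blocks in increasing order. The $L_j$ act diagonally, and each remaining generator acts once, in increasing order. The permutation taking $\mathfrak t$ to $\mathfrak t'$ is an involution. Distinct subwords of $s_{n-1}\cdots s_1$ give distinct permutations, and a subword gives an involution only if it contains no two consecutive indices.

So $\mathfrak t$ contributes only if the entries of each block divide into consecutive units of two kinds: one entry in a fixed box, or two entries in conjugate boxes. Such a tableau determines a chain as in the theorem. For a given chain, the sum factors over the blocks, apart from the stated sign $(-1)^{\operatorname{inv}}$.

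It remains to evaluate one block, with shape $\theta$ and exponent $e$. Its fillings correspond to the following data:

* a linear extension $x_1,\dots,x_N$ of $\theta^\circ$;
* for each non-fixed $x_j$, a sign $\epsilon_j$, equal to $1$ when $x_j$ has a smaller entry than $x_j'$.

Set $\epsilon_j=1$ for fixed boxes, and put $y_j=y_{x_j}^{\epsilon_j}$. The generator inside a pair swaps its entries, and the generator between two units contributes its diagonal coefficient. The resulting coefficient is
$$y_1^e\prod_{x_j\text{ not fixed}}\epsilon_j\alpha(x_j,x_j')\prod_{j<N}\frac{zy_{j+1}}{y_{j+1}-y_j}.$$

**Step 3: summing over the signs.** Two upper boxes on the same diagonal of a component are never consecutive in a linear extension. So $p_{x_j}\neq p_{x_{j+1}}$, and
$$\frac{y_{j+1}}{y_{j+1}-y_j}=\frac{y_{j+1}-y_j^{-1}}{p_{x_{j+1}}-p_{x_j}}.$$
The denominator on the right does not depend on the signs.

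Let $u_1,\dots,u_g$ be the residues of the fixed boxes, in their order of appearance. We claim that
$$\sum_\epsilon\Big(\prod_j\epsilon_j\Big)y_1^e\prod_{j<N}(y_{j+1}-y_j^{-1})=\Gamma\prod_{x\in\theta^\circ\text{ not fixed}}m_x,$$
where
$$\Gamma=\begin{cases}e&\text{if }g=0,\\u_1^e\prod_{j<g}(u_{j+1}-u_j)&\text{if }g>0.\end{cases}$$
For any scalars $X,Y$ we have
$$\sum_{\epsilon=\pm1}\epsilon(y^\epsilon-X)(Y-y^{-\epsilon})=(y-y^{-1})(Y-X),$$
$$\sum_{\epsilon=\pm1}\epsilon(y^\epsilon-X)=\sum_{\epsilon=\pm1}\epsilon(Y-y^{-\epsilon})=y-y^{-1}.$$
When $e=1$, regard the factor $y_1$ as $y_1-0$. If $N>1$, these identities delete any non-fixed box $x$ from the sequence at the cost of a factor $m_x$. A single non-fixed box gives $e\,m_x$, and a sequence of fixed boxes gives $\Gamma$. This proves the claim.

By (9), the block therefore contributes
$$\prod_{x\in\theta^\circ\text{ not fixed}}\big(i\omega\,r_{2c(x)-1}r_{2c(x)+1}\big)\cdot\sum_{(x_1,\dots,x_N)}\pm\,\Gamma\prod_{j<N}\frac z{p_{x_{j+1}}-p_{x_j}}.\tag{10}$$
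Here $c(x)$ is the content of $x$, and $\pm$ is the contribution of $\operatorname{inv}$ within the block.

**Step 4: Greene's identity.** For a skew Young diagram $\Pi$ with a variable $p_x$ in each box, let $\Psi(\Pi)$ be the sum of $\prod_{j<N}z/(p_{x_{j+1}}-p_{x_j})$ over its linear extensions. Greene [Gr] proved that $\Psi(\Pi)=0$ if $\Pi$ is disconnected, and that otherwise
$$\Psi(\Pi)=z^{N-1}\frac{\prod(p_{(j+1,k+1)}-p_{(j,k)})}{\prod_{x\lessdot\tilde x}(p_{\tilde x}-p_x)}.$$
The numerator runs over pairs of diagonal neighbours in $\Pi$, and the denominator over covering pairs. Our variables are constant on diagonals, so only connected diagrams with no $2\times2$ square survive. For a ribbon $\xi$, (7) gives
$$\Psi(\xi)=(-1)^{\operatorname{ht}\xi}\prod_{c=a}^{b-1}(\omega r_{2c+1}^2)^{-1}.$$
Multiplied by the first product in (10), taken over $\xi$, this telescopes to $\operatorname{wt}\xi$.

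*Suppose that $g\le1$.* Each component of $\theta^\circ$ is a skew diagram. This is clear in case B. In the other cases it is order-convex, because an increasing path that left the upper boxes and returned would meet two fixed boxes. The factor $\pm\Gamma$ is $e$ when $g=0$ and $u_1^e$ when $g=1$. So (10) equals $\Omega_e(\theta)$.

*Suppose that $g\ge2$.* Then $\Gamma=0$ unless we are in case D and the fixed boxes alternate between the components. Fix the component $u$ of the first fixed box. The factor $\pm\Gamma$ is constant on the corresponding alternating linear extensions. If any exist, we identify them with the linear extensions of one skew diagram.

Write $\theta=\boldsymbol\pi/\boldsymbol\mu$. Adding the same long outer hook to $\pi^v$ and $\mu^v$ only translates component $v$ of $\theta$ along the diagonal. So we may assume that $\mu^1$ and $\mu^{-1}$ have equally many diagonal boxes.

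Now keep the upper boxes of component $u$ in place, and move each upper box $(j,k)$ of component $-u$ to $(k+1,j)$. Consider pairs of self-conjugate partitions in which component $u$ has either as many diagonal boxes as component $-u$, or one more. By Frobenius notation, our map is an inclusion-preserving bijection from these pairs to Young diagrams. It therefore identifies the alternating linear extensions with all linear extensions of a skew diagram $\Pi$.

The variables $p_x$ are still constant on the diagonals of $\Pi$. Hence $\Psi(\Pi)=0$ unless $\Pi$ is connected with at most one box on each diagonal. This happens exactly when $g=2$ and $\theta^\circ$ consists of two rooted ribbons. In that case the only new covering pair joins the two fixed boxes, so
$$\Psi(\Pi)=\Psi(\xi_1)\Psi(\xi_{-1})\cdot\frac z{-4u}.$$
Also $\Gamma=-2u^{e+1}$, and the sign from $\operatorname{inv}$ is $u$. Summing over $u=\pm1$ gives the factor $\frac z2\sum_uu^{e+1}=ez$. Again (10) equals $\Omega_e(\theta)$. ∎

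### 4.3 The character tables

Let $w_\kappa$ be obtained from $T_\kappa$ by replacing $T_j$ with $s_j$ and $L_1$ with $s_0$. In type A, take all $e_j=0$. Counting inversions shows that this word is reduced. Thus $T_\kappa=T_{w_\kappa}$ in cases A and D, and $T_\kappa=i^{\sum e_j}T_{w_\kappa}$ in case B.

**Type A.** Adding a rooted ribbon with $b+1$ boxes inserts a new diagonal hook length $2b+1$. Its height is the number of smaller diagonal hooks already present. So Theorem 3 gives (2).

**Type B.** The self-associate characters are indexed by $(\lambda,\lambda')$ with $|\lambda|=n/2$. The value at $T_{w_\kappa}$ is zero unless every $e_j=1$ and every $k_j$ is even. In that case
$$\Delta_{(\lambda,\lambda')}(T_{w_\kappa})=i^{n/2}\sum\prod_{j=1}^l(-1)^{\operatorname{ht}\xi_j}\,r_{2a_j-1}\,r_{2b_j+1}.$$
The sum runs over all ways of building $\lambda$ by successively adding ribbons $\xi_j$ of size $k_j/2$, where $\xi_j$ has contents $a_j,\dots,b_j$.

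**Type D ($n\ge4$).** For $\lambda\ne\mu$, the character $\{\lambda,\mu\}$ is self-associate in two situations. If both partitions are self-conjugate, use case D. If $\mu=\lambda'$, use case B with $Q=1$.

The module $(\lambda,\lambda)$ restricts to two non-isomorphic $H(D_n)$-modules. If these are self-associate, then $\lambda=\lambda'$, and both operators $\tau_B$ and $\tau_D$ preserve each summand. On each summand they agree up to sign. The product $\tau_B\tau_D$ anticommutes with $T_0$, so it is not scalar and the two signs differ. The two difference characters are therefore $\frac12(\Delta^D\pm\Delta^B)$.

**Class representatives.** The $w_\kappa$ include minimal representatives of all $W$-classes [GP, §3.4], except that type D also needs $s_0w_\kappa s_0$ when all $e_j=0$ and all $k_j$ are even. The difference characters vanish on these extra elements, because they vanish on $T_{w_\kappa}$ and $T_0\tau=\pm\tau T_0$.

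If the class of a minimal $w_\kappa$ splits in $W^+$, then some $k_j\ge2$, since otherwise $w_\kappa$ commutes with a reflection. With $s=s_{n_j-1}$, the element $sw_\kappa s$ is a minimal representative of the other half. By (1),
$$\Delta(T_{sw_\kappa s})=z\Delta(T_{w_{\tilde\kappa}})-\Delta(T_{w_\kappa}),$$
where $\tilde\kappa$ replaces $(k_j,e_j)$ by $(k_j-1,e_j),(1,0)$.

Since $\Delta(A_w)=\Delta(T_w)$ for $w\in W^+$, this gives the difference characters on a full set of representatives as in Theorem 2.

**Specialisation.** Theorems 2 and 3 also apply to a semisimple Hecke algebra over an algebraically closed field $k$ of characteristic $\neq2$. Extend the map $\mathbb Z[\frac12,q_s^{\pm1}]\to k$ to a valuation ring $\mathcal V$ of $\bar K$. Since $\mathcal V$ is henselian, the Hecke algebra over $\mathcal V$ is a product of matrix rings. Automorphisms of these matrix rings are inner, so each $\tau$ is defined over $\mathcal V$. The irreducible characters of $H_k^+$ are therefore the reductions of the generic ones.

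## 5. Two questions in type A

Mathas and Neves show, for two bases of $H^+$, that characters are not constant on the minimal length elements of a class. They suggest that their weak Geck–Pfeiffer theorem may be best possible. Constancy does hold for a different basis.

Put $E_j=T_j-z/2$, a rescaling of Mitsuhashi's generator. Let $E_w$ be the product of the $E_j$ along a chosen reduced word for $w$. Since $E_j^\#=-E_j$, triangularity shows that $\{E_w:w\in\mathfrak A_n\}$ is a basis of $H^+$.

**Proposition 4.** *If $w\in\mathfrak S_n$ is minimal and $\lambda=\lambda'$ has diagonal hook lengths $h_j$, then*
$$\Delta_\lambda(E_w)=\Delta^{(1)}_\lambda(w)\prod_j\sqrt{[h_j]/h_j}.$$
*Every character of $H^+$ is constant on the $E_w$ as $w$ runs over the minimal length elements of a class of $\mathfrak A_n$.*

*Proof.* Expand $E_{w_\kappa}$ in the $T_{w_\gamma}$, where $\gamma$ refines $\kappa$. The coefficient depends only on the number of parts of $\gamma$. By (2), only rearrangements of $(h_j)$ contribute. Among proper refinements, exchanging the first two pieces of the first subdivided block reverses the sign in (2). So $\Delta_\lambda(E_{w_\kappa})=\Delta_\lambda(T_{w_\kappa})$, which proves the formula for $w_\kappa$.

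Every minimal element is a product of distinct generators, and is obtained from some $w_\kappa$ by commutations and cyclic rotations of its word [GP, §3.1]. A rotation changes the sign of both sides of the formula. So the formula holds for all minimal $w$.

A rotation also preserves every ordinary character value $\chi(E_w)$. Reordering the parts of $\kappa$ conjugates $E_{w_\kappa}$ by an element $T_{x_0}$, as in §3. So, for minimal $w$, the value $\chi(E_w)$ depends only on the cycle type. Together with the formula, this gives the last assertion. ∎

On the basis of examples, [MN] also suggests that $\Delta_\lambda(T_w)\ne0$ only if the cycle type of $w$ dominates $\lambda$. This is false.

**Proposition 5.** *Let $\lambda=(4,1,1,1)$ and $w=(1,3,6)(2,5,7)$. Then $\Delta_\lambda(T_w)=\pm z^2\sqrt{-[7]}$, although the cycle type $(3,3,1)$ does not dominate $\lambda$.*

*Proof.* Use (1) and fact 1 of §3 inside a standard parabolic subgroup to reduce to minimal elements. Proposition 4 then shows that $\Delta_\lambda$ vanishes on every proper standard parabolic subalgebra. It also shows that $\Delta_\lambda(T_v)=\pm\sqrt{-[7]}$ for every Coxeter element $v$.

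Write $\langle v\rangle=\Delta_\lambda(T_v)$, with $v$ in one-line notation, so that $w=3564712$. The second relation in (1) gives
$$\begin{aligned}\langle3564712\rangle&=z\langle3546712\rangle-\langle4536712\rangle,\\ \langle2456713\rangle&=z\langle2356714\rangle-\langle2365714\rangle,\\ \langle2356714\rangle&=z\langle2346715\rangle-\langle2347615\rangle.\end{aligned}$$
The first relation in (1) gives
$$\begin{aligned}\langle4536712\rangle&=-\langle4256713\rangle=\langle1456723\rangle=0,\\ \langle2365714\rangle&=-\langle2356174\rangle=\langle2341675\rangle=0,\\ \langle2346715\rangle&=-\langle2345176\rangle=0,\\ \langle3546712\rangle&=-\langle2456713\rangle,\\ \langle2347615\rangle&=-\langle2347156\rangle.\end{aligned}$$
Hence $\langle w\rangle=-z^2\langle2347156\rangle$, and $2347156$ is a Coxeter element. ∎

## References

[B] C. Boys, *Semisimple representations of alternating cyclotomic Hecke algebras*, arXiv:1502.07065.

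[G1] M. Geck, *Hecke algebras of finite type are cellular*, Invent. Math. 169 (2007).

[G2] M. Geck, *Leading coefficients and cellular bases of Hecke algebras*, Proc. Edinburgh Math. Soc. 52 (2009).

[G3] M. Geck, *On Iwahori–Hecke algebras with unequal parameters and Lusztig's isomorphism theorem*, arXiv:0711.2522.

[G4] M. Geck, *On the Kazhdan–Lusztig order on cells and families*, arXiv:0910.4689.

[GP] M. Geck and G. Pfeiffer, *Characters of finite Coxeter groups and Iwahori–Hecke algebras*, Oxford University Press, 2000.

[Gr] C. Greene, *A rational-function identity related to the Murnaghan–Nakayama formula for the characters of $S_n$*, J. Algebraic Combin. 1 (1992).

[He] P. Headley, *On Young's orthogonal form and the characters of the alternating group*, J. Algebraic Combin. 5 (1996).

[HN] X. He and S. Nie, *Minimal length elements of finite Coxeter groups*, Duke Math. J. 161 (2012); numbering as in arXiv:1108.0282.

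[HR] T. Halverson and A. Ram, *Murnaghan–Nakayama rules for characters of Iwahori–Hecke algebras of classical type*, Trans. Amer. Math. Soc. 348 (1996).

[L] G. Lusztig, *Hecke algebras with unequal parameters*, CRM Monograph Series 18, 2003.

[M1] H. Mitsuhashi, *The $q$-analogue of the alternating group and its representations*, J. Algebra 240 (2001).

[M2] H. Mitsuhashi, *Involutions of Iwahori–Hecke algebras and representations of fixed subalgebras*, arXiv:0810.3981.

[MN] A. Mathas and L. Neves, *The irreducible characters of the alternating Hecke algebras*, arXiv:1605.02859.

[OP] O. V. Ogievetsky and L. Poulain d'Andecy, *Alternating subalgebras of Hecke algebras and alternating subgroups of braid groups*, arXiv:1207.3947.

[R] L. Ratliff, *The alternating Hecke algebra and its representations*, PhD thesis, University of Sydney.
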